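\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Oracle Inequalities for VARMA Models]{Oracle Inequalities for High Dimensional Vector Autoregressive Moving Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that sparse Gaussian vector autoregressive moving average (VARMA) models can be estimated and forecast at the minimax rate in polynomial time. With $k$ variables, $T$ observations and at most $s$ non-zero coefficients in each row and column, an iterated LASSO has squared estimation error and excess forecast error of order $s\ln(kT)/T$ on average over the equations. This is the rate one would get if the innovations were observed. It holds for all identified, uniformly invertible models once $T$ exceeds a power of $s$ times $\ln(kT)$, and it follows from an oracle inequality with leading constant arbitrarily close to one that allows for misspecification. For contractive moving averages, $T$ of order $s\ln(kT)$ is enough.

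We also show that long autoregressions cannot achieve this. For a sparse invertible MA(1), the LASSO applied to a vector autoregression converges at an arbitrarily slow polynomial rate or is inconsistent, whatever its lag length and penalty.
\end{abstract}

\maketitle

\section{Introduction}

Penalized estimation of large vector autoregressions (VARs) is by now well understood. \cite{kc15} proved oracle inequalities for the LASSO in stationary Gaussian VARs with many more parameters than observations. \cite{bm15} obtained the rates known from independent data under bounds on the spectral density, and \cite{wlt20} and \cite{mmm22} allowed for heavier tails and more general dependence. In all of this work the forecast of each variable is, at least approximately, a sparse function of lagged observations.

This paper deals with vector autoregressive moving averages,
\begin{align}
y_t=\sum_{l=1}^p\Phi_ly_{t-l}+\epsilon_t+\sum_{l=1}^q\Theta_l\epsilon_{t-l},\qquad t=1,\dots,T,\label{VARMA}
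\end{align}
where $y_t$ is $k\times1$, $k$ may be far larger than $T$, and the coefficient matrices are sparse. Moving average terms appear whenever a VAR is aggregated, measured with error or only partly observed. \cite{kc15} close their paper by asking how such models, starting with the invertible MA(1), can be handled.

There are two obstacles. The regressors $\epsilon_{t-l}$ are unobserved, so the likelihood is not concave. Moreover, the classical remedy of first recovering the innovations from a long autoregression \citep{hr82} conflicts with sparsity. If $\Theta_1$ has $s$ non-zero entries per row, the $j$th autoregressive coefficient of an MA(1) can have $s^j$. We overcome both obstacles. In particular,
\begin{itemize}
\item[i)] we prove that the second obstacle is real. For a sparse and well conditioned MA(1), no forecast that uses polynomially many lagged observations per equation can do better than a rate $T^{-c/\ln s}$ (Theorem \ref{ThmSieve}).
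\item[ii)] we construct an estimator from $O(\ln T)$ convex programs and prove a non-asymptotic oracle inequality for it (Theorem \ref{ThmMain}). It forecasts almost as well as the best identified sparse invertible VARMA filter, up to a remainder of order $s\ln(kT)/T$ per equation, and it estimates the coefficients at the same rate. It needs neither a good starting value nor sparsity of the innovation covariance or of the autoregressive representation. Without identification the forecasts remain consistent at a slower rate.
\item[iii)] we show that when the moving average part is a contraction, a sample size of order $s\ln(kT)$ suffices, as it does for a sparse VAR (Theorem \ref{ThmContr}).
\item[iv)] we give a matching minimax lower bound (Theorem \ref{ThmLower}).
\end{itemize}

The closest earlier work is \cite{wbbm23}, who propose a penalized version of the two-phase method of \cite{hr82} and prove consistency in high dimension. They also treat estimation of the coefficients of unidentified models, which we do not. Their bounds inherit the error of the first phase, a penalized long autoregression, and i) shows that this error need not be small. \cite{zheng22} avoids the difficulty by changing the model, making all autoregressive coefficients linear combinations of a few sparse matrices. \cite{pe26} develop scalable algorithms for dense VARMA models. \cite{fattahi20} estimates responses to \emph{observed} inputs from a sample that is logarithmic in the dimension. To our knowledge, no polynomial time method was known to attain the minimax rate in (\ref{VARMA}).

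Several ingredients of our estimator are borrowed. Repeated regression on one's own residuals is the method of \cite{spliid83} and \cite{dk18}. Schemes of this kind need a contraction or positive real condition \citep{ljung77}, and the idea of securing it by overparametrization is due to \cite{sf82}. Recentring a sparse estimator on batches of growing length follows \cite{anw12} and \cite{jkt23}, and our penalty contains an atomic norm in the sense of \cite{crpw12}. The new step is Lemma \ref{LemLift}. Overparametrization multiplies the number of coefficients by a power of $s$, and the lemma shows how to penalize so that this factor disappears from the rate.

Section \ref{SecModel} sets up the model. Section \ref{SecSieve} treats long autoregressions, Section \ref{SecMain} contains the estimator and the main results, and Section \ref{SecConc} concludes. All proofs are in the Appendix.

\section{Model and notation}\label{SecModel}

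Fix orders $p\geq0$ and $q\geq1$ and constants $M\geq1$ and $0<\rho<1$. The dimension $k$, the sparsity $s\geq 1$ and the law of the data may all change with $T$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix.

\begin{assumption}\label{Ass1}
The process $\{y_t\}$ is stationary and Gaussian with mean zero. Its autocovariances $\Gamma(h)=E(y_{t+h}y_t')$ satisfy $\|\Gamma(h)\|\leq M\rho^{|h|}$, and the eigenvalues of its spectral density $\sum_h\Gamma(h)e^{-ih\omega}$ are at least $1/M$ for all $\omega$.
\end{assumption}

Spectral densities are normalized in this way throughout. The innovations are $\epsilon_t=y_t-E(y_t|y_{t-1},y_{t-2},\dots)$. Assumption \ref{Ass1} does not require the data to follow (\ref{VARMA}). VARMA models serve as benchmarks, as follows.

Given a $k\times k(p+q)$ matrix $B=[\Phi_1,\dots,\Phi_p,\Theta_1,\dots,\Theta_q]$, define residuals and states by
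\begin{align*}
u_t^B=y_t-Bz_t^B,\qquad z_t^B=\big(y_{t-1}',\dots,y_{t-p}',(u^B_{t-1})',\dots,(u^B_{t-q})'\big)'.
\end{align*}
Let $F_0$ be the matrix that moves each of the two groups of lags down by one slot. Let $N_1$ and $N_2$ insert a $k$-vector in the first slot of the first and second group, respectively, with $N_1=0$ if $p=0$. Then
\begin{align}
z^B_{t+1}=F(B)z_t^B+Ny_t,\qquad F(B)=F_0-N_2B,\qquad N=N_1+N_2.\label{state}
\end{align}
The moving average polynomial is invertible exactly when all eigenvalues of $F(B)$ have modulus below one. In that case $z^B$ denotes the stationary solution of (\ref{state}). If $y$ follows the causal and invertible model (\ref{VARMA}) with coefficients $B$, then $u^B=\epsilon$.

Let $\cL$ be a known linear space of $k\times k(p+q)$ matrices. It carries any identifying restrictions and may be the whole space.

\begin{definition}\label{Def1}
$\cB(s)$ is the set of $B\in\cL$ with at most $s$ non-zero entries in each row and each column, $\|B\|\leq M$, and $\|F(B)^j\|\leq M\rho^j$ for all $j\geq0$. We call $B$ \emph{identified} if
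\begin{align}
E\|\Delta z_t^B\|^2\geq M^{-1}\|\Delta\|_F^2\qquad\text{for all }\Delta\in\cL,\label{ident}
\end{align}
where $\|\cdot\|_F$ is the Frobenius norm.
\end{definition}

The bound on $F(B)^j$ is invertibility, stated uniformly in $k$. It allows $\|\Theta_l\|>1$ and does not make the rows of the inverse filter absolutely summable uniformly in $k$. Condition (\ref{ident}) holds if the covariance matrix of $z_t^B$ has no eigenvalue below $1/M$, which is the usual condition on the regressors of a VAR. For a correctly specified pure moving average it follows from Assumption \ref{Ass1}.

\subsection{Further notation}
For a matrix $\Delta$, $\Delta_i$ is its $i$th row, $\|\Delta\|_1$ is the sum of the absolute values of its entries, and $\langle\cdot,\cdot\rangle$ is the trace inner product. The coordinate matrix $E_{ab}$ has a one in position $(a,b)$ and zeros elsewhere. Put $L_T=\ln(kT)$. For a stationary process $x$, let $\|x\|_P=(E\|x_t\|^2)^{1/2}$.

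We describe a linear forecast rule by its residual $e_t=y_t-\sum_{j\geq1}C_jy_{t-j}$, where $\sum_j\|C_j\|<\infty$. Its excess risk is
\begin{align*}
\cE(e)=E\|e_t\|^2-E\|\epsilon_t\|^2=\|e-\epsilon\|_P^2.
\end{align*}
Estimated coefficients are held fixed in $\cE$ and $\|\cdot\|_P$, so these are out-of-sample quantities. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $k$, $s$ or $T$.

\section{The LASSO in long autoregressions}\label{SecSieve}

The obvious way to deal with a moving average is to apply the LASSO to a VAR with many lags. Our first result limits what this can achieve.

\begin{theorem}\label{ThmSieve}
Let $s\geq2$ be a power of two and let $k\geq s$ be a power of $s$. There is an orthogonal matrix $O$ with $s$ non-zero entries in each row and column such that the following holds for
\begin{align}
y_t=\epsilon_t+\rho O\epsilon_{t-1},\qquad\epsilon_t\sim i.i.d.\ N(0,I_k).\label{example}
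\end{align}
If $1\leq J\leq k/2$, every linear forecast rule with at most $J$ non-zero coefficients per equation satisfies
\begin{align*}
\frac1k\cE(e)\geq\frac{\rho^2(1-\rho)^2}{2}\,(2J)^{-2\ln(1/\rho)/\ln s}.
\end{align*}
\end{theorem}

Model (\ref{example}) satisfies Assumption \ref{Ass1} with $M=\max\{2,(1-\rho)^{-2}\}$, and $\rho O$ is an identified member of $\cB(s)$ when $\cL$ is the whole space. The LASSO always has a solution with at most $T$ non-zero coefficients \citep{tib13}. The theorem applies to that solution with $J=T$ as soon as $k\geq2T$, for every lag length and penalty. It applies equally to the adaptive LASSO and to least squares after selection. For $\rho=0.9$ and $s=4$ the rate is no better than about $T^{-0.15}$, and if $s$ grows like a power of $T$ the excess risk does not tend to zero. A two-phase forecast, which runs a second LASSO on the residuals of the first, is covered by $J=T(T+1)$. Any fixed number of such phases fails in the same way for large enough $k$.

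\section{The iterated LASSO}\label{SecMain}

\subsection{The estimator}
Fix $0<\delta\leq1$ and let $m$ be the smallest positive integer for which $\gamma=M^2\rho^m$ satisfies $\gamma\sqrt q\leq\delta/30$. Iterating (\ref{state}) $m$ times gives
\begin{align}
Bz_t^B&=G(B)\big(y_{t-1}',\dots,y_{t-m}',(z^B_{t-m})'\big)',\label{unroll}\\
G(B)&=\big[BN,\ BF(B)N,\ \dots,\ BF(B)^{m-1}N,\ BF(B)^m\big].\notag
\end{align}
For $B\in\cB(s)$ the last block has norm at most $\gamma$. An error in the unobserved state is therefore strongly damped in (\ref{unroll}), so that a regression based on poor residuals can produce better ones.

The price is that $G(B)$ has of the order of $s^{m+1}$ non-zero entries per row, and an $\ell_1$ penalty would pay for all of them. We avoid this by making it cheap to move along the tangent space of $G$ at the current estimate. For a finite set $\cA$ of matrices of unit Frobenius norm that contains the coordinate matrices, define the convex function
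\begin{gather*}
\pen_{\cA}(\Delta)=\|\Delta\|_{\cA}+Q(\Delta),\\
\|\Delta\|_{\cA}=\min\Big\{\sum_{X\in\cA}|c_X|:\Delta=\sum_{X\in\cA}c_XX\Big\},\qquad
Q(\Delta)=\sqrt s\sum_{i=1}^k\Big(\|\Delta_i\|+\frac{\|\Delta_i\|_1}{\sqrt s}\Big)^2.
\end{gather*}
Always $\|\Delta\|_{\cA}\leq\|\Delta\|_1$, with equality if $\cA$ consists of the coordinate matrices only. In that case we write $\pen_0$. Let $G'(B)[\Delta]$ be the derivative of $G$ at $B$ in the direction $\Delta$. Let $\cA(B)$ consist of the coordinate matrices and the non-zero matrices $G'(B)[E_{ab}]$, each scaled to unit Frobenius norm.

Put $\tau=1/2$, let $R$ be the smallest integer with $\tau^R\leq\sqrt{sL_T/T}$, and set
\begin{align}
n_r=\lfloor(1-\tau)\tau^{R-r}T/4\rfloor,\qquad\lambda_r=A\sqrt{L_T/n_r},\qquad r=1,\dots,R,\label{schedule}
\end{align}
where $A$ is a constant. Cut from the sample consecutive segments of lengths $2n_1,2n_1,\dots,2n_R,2n_R$. Let $I_r$ and $I_r'$ be the second halves of the two segments with index $r$. Start from $e^0=y$ and $\hat B_0=0$. In round $r=1,\dots,R$, form
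\begin{align*}
\hat z_t=\big(y_{t-1}',\dots,y_{t-p}',(e^{r-1}_{t-1})',\dots,(e^{r-1}_{t-q})'\big)',\qquad
\hat x_t=(y_{t-1}',\dots,y_{t-m}',\hat z_{t-m}')'
\end{align*}
and take two steps.

\medskip\noindent\textbf{Step 1.} Let $\tilde B_r$ minimize
\begin{align*}
\frac1{n_r}\sum_{t\in I_r}\|y_t-B\hat z_t\|^2+\lambda_r\pen_0(B-\hat B_{r-1})
\end{align*}
over $B\in\cL$ with $\|B\|\leq M$. Obtain $\hat B_r$ from $\tilde B_r$ by keeping the $s$ entries of largest absolute value in each row, and then the $s$ largest of what remains in each column.

\medskip\noindent\textbf{Step 2.} Let $\hat G_r$ minimize
\begin{align*}
\frac1{n_r}\sum_{t\in I'_r}\|y_t-G\hat x_t\|^2+\lambda_r\pen_{\cA(\hat B_r)}\big(G-G(\hat B_r)\big)
\end{align*}
over $G=[G_1,\dots,G_{m+1}]$ with $\|G_j\|\leq2M^2$ for $j\leq m$ and $\|G_{m+1}\|\leq\gamma$. Put $e_t^r=y_t-\hat G_r\hat x_t$.

\medskip
The output is $\hat B=\hat B_R$ and the forecast rule $\hat e=e^R$. Each $e^r$ is a filter of $y$ with at most $r(m+p+q)$ lags. Each step is a semidefinite program of size polynomial in $k$ and $T$, and it is enough to solve it to accuracy $1/T$ (see Lemma \ref{LemReg}). The procedure thus runs in polynomial time.

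\subsection{Oracle inequalities}
The following is the main result.

\begin{theorem}\label{ThmMain}
Let Assumption \ref{Ass1} hold. There are constants $A$ and $C$, depending only on $p,q,M,\rho$ and $\delta$, such that if
\begin{align}
T\geq Cs^{8m+5}\ln(kT),\label{size}
\end{align}
then for each $B\in\cB(s)$ the following holds with probability at least $1-(kT)^{-3}$.
\begin{itemize}
\item[i)] If $B$ is identified, then
\begin{align}
\frac1k\cE(\hat e)&\leq(1+\delta)\frac1k\cE(u^B)+C\frac{s\ln(kT)}T,\label{OI1}\\
\frac1k\|\hat B-B\|_F^2&\leq C\Big(\frac1k\cE(u^B)+\frac{s\ln(kT)}T\Big).\label{OI2}
\end{align}
\item[ii)] Whether or not $B$ is identified,
\begin{align}
\frac1k\cE(\hat e)\leq(1+\delta)\frac1k\cE(u^B)+Cs^{2m+3/2}\sqrt{\frac{\ln(kT)}T}.\label{OI3}
\end{align}
\end{itemize}
\end{theorem}

If the data follow (\ref{VARMA}) with coefficients $B$, then $\cE(u^B)=0$ and both errors in i) are of order $s\ln(kT)/T$. Otherwise $\cE(u^B)$ is the cost of approximating the process by a sparse VARMA. The $s^{m+1}$ auxiliary coefficients per equation affect the required sample size (\ref{size}) but not the rate in i).

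\textbf{Remark 1:} The $k$ equations cannot be treated separately, since the residuals of one are regressors in the others. Accordingly the bounds are averages over equations. By Markov's inequality, in a correctly specified and identified model all but a fraction $\pi$ of the equations have errors at most $Cs\ln(kT)/(\pi T)$.

\textbf{Remark 2:} The forecasts come from $\hat e$ and not from running the VARMA recursion with $\hat B$. Invertibility of the fitted model is never needed.

The sparsity does not have to be known.

\begin{corollary}\label{CorAdapt}
Let Assumption \ref{Ass1} hold and suppose there are $3T$ observations. Run the procedure on the first $T$ of them for every $s$ satisfying (\ref{size}). Let $\check e$ be the resulting rule with the smallest sum of squared residuals on the last $T$. Then, for each such $s$ and each identified $B\in\cB(s)$, with probability at least $1-(kT)^{-2}$,
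\begin{align*}
\frac1k\cE(\check e)\leq(1+\delta)^2\frac1k\cE(u^B)+C\frac{s\ln(kT)}T.
\end{align*}
\end{corollary}

\subsection{Contractive moving averages}
Suppose that $\sum_l\|\Theta_l\|\leq\vartheta$ for a given $\vartheta<1$. This covers (\ref{example}), and every MA(1) whose coefficient is a symmetric matrix with spectral radius at most $\vartheta$. Step 2 can then be dropped. The \emph{short procedure} uses (\ref{schedule}) with $\tau=(1+\vartheta)/2$, adds the constraint $\sum_l\|\Theta_l\|\leq\vartheta$ to Step 1, prunes rows only, and sets $e_t^r=y_t-\tilde B_r\hat z_t$.

\begin{theorem}\label{ThmContr}
Let Assumption \ref{Ass1} hold. There are constants $A$ and $C$, depending only on $p,q,M,\rho$ and $\vartheta$, such that the following holds if $T\geq Cs\ln(kT)$. Let $B\in\cL$ be identified, with at most $s$ non-zero entries in each row, $\|B\|\leq M$ and $\sum_l\|\Theta_l\|\leq\vartheta$. Then with probability at least $1-(kT)^{-3}$ the short procedure satisfies
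\begin{align*}
\frac1k\cE(\hat e)+\frac1k\|\hat B-B\|_F^2\leq C\Big(\frac1k\cE(u^B)+\frac{s\ln(kT)}T\Big).
\end{align*}
\end{theorem}

In model (\ref{example}) with $s$ of order $\sqrt T$ and $k=s^3$, the excess risk per equation is thus of order at most $\ln(T)/\sqrt T$. For the LASSO in any VAR it stays bounded away from zero.

\subsection{Optimality}
The rate cannot be improved by any method, whatever its computational cost.

\begin{theorem}\label{ThmLower}
Let $\cL$ be the whole space. There are $M,\rho$ and $c>0$, depending only on $p$ and $q$, such that if $2\leq s\leq k/120$ and $T\geq s\ln k$, then every estimator $\hat B$ based on $y_1,\dots,y_T$ satisfies
\begin{align*}
\sup P\Big(\frac1k\|\hat B-B\|_F^2\geq c\frac{s\ln(k/s)}T\Big)\geq\frac12.
\end{align*}
The supremum is over models (\ref{VARMA}) with $N(0,I_k)$ innovations that satisfy Assumption \ref{Ass1} and have an identified $B\in\cB(s)$ with $\sum_l\|\Theta_l\|\leq1/2$. The same holds with $\cE(\hat e)$ in place of $\|\hat B-B\|_F^2$, for every estimated linear forecast rule $\hat e$.
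\end{theorem}

The upper and lower bounds agree up to a constant whenever $k/s$ is at least a fixed positive power of $T$.

\subsection{Asymptotic properties of the iterated LASSO}
We finally record how large a system the finite sample bounds allow.

\begin{corollary}\label{CorAsym}
Let the data follow (\ref{VARMA}) and satisfy Assumption \ref{Ass1}, with an identified $B\in\cB(s)$. Let $k\in O(e^{T^a})$ and $s\in O(T^b)$ with $a,b\geq0$ and $a+(8m+5)b<1$. Then, as $T\to\infty$,
\begin{itemize}
\item[i)] $k^{-1}\cE(\hat e)$ and $k^{-1}\|\hat B-B\|_F^2$ tend to zero in probability;
\item[ii)] if the smallest non-zero coefficient in absolute value, $\beta_{\min}$, satisfies $T\beta_{\min}^2/\ln(kT)\to\infty$, the number of non-zero coefficients that $\hat B$ omits or gives the wrong sign is $o_p(ks)$.
\end{itemize}
For the short procedure and $B$ as in Theorem \ref{ThmContr}, $a+b<1$ suffices.
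\end{corollary}

\section{Conclusions}\label{SecConc}

Sparse moving averages are out of reach of sparse autoregressions, but they can be estimated at the same rate. A logarithmic number of convex programs attains the minimax rate for identified and uniformly invertible sparse VARMA models, and competes with the best such model under misspecification.

Some questions remain. Outside the contractive case, the power of $s$ in (\ref{size}) depends on $M$ and $\rho$, and we do not know whether a polynomial time method can avoid this. We have not proved bounds for the worst equation, and we have kept Gaussianity and fixed orders $p$ and $q$. The sample splitting and the constants were chosen to keep the proofs short, and the procedure has not been tested numerically.

\section{Appendix}

We begin with two facts about Gaussian processes.

\begin{lemma}\label{LemConc}
Let $a_t$ and $b_t$ be jointly stationary and jointly Gaussian processes with mean zero and equal dimension, whose spectral densities have norm at most $H^2$. For an absolute constant $C$ and any $x>0$, with probability at least $1-2e^{-x}$,
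\begin{align*}
\Big|\frac1n\sum_{t=1}^n\big(a_t'b_t-Ea_t'b_t\big)\Big|\leq C\Big(H\|a\|_P\sqrt{\frac xn}+H^2\frac xn\Big).
\end{align*}
\end{lemma}

\begin{proof}
Write the stacked vectors $(a_t)_{t\leq n}$ and $(b_t)_{t\leq n}$ as $S_1g$ and $S_2g$ with $g$ standard Gaussian. Then $\|S_1\|,\|S_2\|\leq H$ and $\|S_1\|_F^2=n\|a\|_P^2$. So $S=S_1'S_2$ has $\|S\|\leq H^2$ and $\|S\|_F\leq H\sqrt n\|a\|_P$. The Hanson--Wright inequality \citep{rv13} states that $|g'Sg-\tr S|\leq C(\|S\|_F\sqrt x+\|S\|x)$ with probability at least $1-2e^{-x}$.
\end{proof}

For positive definite $V$ and $V_0$, let $\mu_i$ be the eigenvalues of $S=V_0^{-1/2}(V-V_0)V_0^{-1/2}$. If $\|S\|\leq1/2$, the Kullback--Leibler divergence satisfies
\begin{align}
KL\big(N(0,V),N(0,V_0)\big)=\frac12\sum_i\big(\mu_i-\ln(1+\mu_i)\big)\leq\frac12\|S\|_F^2.\label{KL}
\end{align}

\begin{lemma}\label{LemIndep}
Let Assumption \ref{Ass1} hold. Take any family of intervals in $\{1,\dots,T\}$ at mutual distance at least $g$. The joint law of the corresponding stretches of $y$ is within total variation distance $C\sqrt{kT}\rho^g$ of the product of their laws.
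\end{lemma}

\begin{proof}
Let $V$ and $V_0$ be the covariance matrices under the two laws. The eigenvalues of $V_0$ are at least $1/M$, and $\|V-V_0\|_F^2\leq2T\sum_{h\geq g}kM^2\rho^{2h}$. Hence $\|S\|_F\leq C\sqrt{kT}\rho^g$. If $\|S\|_F\leq1/2$, apply (\ref{KL}) and Pinsker's inequality. Otherwise the claim is trivial.
\end{proof}

The next lemma covers both steps of the procedure. It places no lower bound on the covariance of the regressors.

\begin{lemma}\label{LemReg}
Let Assumption \ref{Ass1} hold, let $H\geq 1$, $T\geq2$ and $n\geq sL_T$. Let the following be non-random: a finite filter $x_t$ of $y_{t-1},y_{t-2},\dots$ of dimension at most $Hk$, a set $\cA$ as in Section \ref{SecMain} with at most $Hk^2$ elements, a matrix $G^\circ$, a compact set $\cG$ and a point $G^*\in\cG$. Suppose the spectral densities of $x$ and $y-G^*x$ have norm at most $H^2$. Let $\hat G$ minimize
\begin{align*}
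\frac1n\sum_{t=1}^n\|y_t-Gx_t\|^2+\lambda\pen_{\cA}(G-G^\circ)
\end{align*}
over $\cG$, where $\lambda=A\sqrt{L_T/n}$. If $A$ is large enough in terms of $H$, then with probability at least $1-(kT)^{-4}$,
\begin{align*}
\cE(y-\hat Gx)\leq\cE(y-G^*x)+2\lambda\pen_{\cA}(G^*-G^\circ).
\end{align*}
For an approximate minimizer in $\cG$, the optimization error is added to the right hand side.
\end{lemma}

\begin{proof}
Let $W$ and $V$ be the sample means of $(y_t-G^*x_t)x_t'$ and $x_tx_t'$, minus their expectations. We claim that with the stated probability
\begin{align}
\max_{X\in\cA}|\langle X,W\rangle|\leq\frac\lambda2,\qquad\sup_{v,w}|v'Vw|\leq\frac{\sqrt s\lambda}2,\label{event}
\end{align}
where $v$ and $w$ range over unit vectors with at most $s$ non-zero entries. For the first bound, use Lemma \ref{LemConc} at level $CL_T$ with $a_t=Xx_t$ and $b_t=y_t-G^*x_t$, note that $\|Xx\|_P\leq H\|X\|_F=H$, and take a union bound. For the second, take a $1/4$-net of the unit sphere on each support. The nets have at most $(9Hk)^s$ points in total, and the supremum is at most twice the maximum over pairs of net points. Use Lemma \ref{LemConc} at level $CsL_T$ with $a_t=v'x_t$ and $b_t=w'x_t$, and take a union bound. Since $n\geq sL_T$, the two deviations are at most $C\sqrt{L_T/n}$ and $C\sqrt{sL_T/n}$. This proves (\ref{event}) for large $A$.

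Split an arbitrary vector $v$ into pieces $v^{(1)},v^{(2)},\dots$ of $s$ coordinates each, in decreasing order of absolute value. Since $\|v^{(j+1)}\|\leq\|v^{(j)}\|_1/\sqrt s$, we have $\sum_j\|v^{(j)}\|\leq\|v\|+\|v\|_1/\sqrt s$. Apply this to the rows of $\Delta=\hat G-G^*$. On the event (\ref{event}),
\begin{align*}
|\tr(\Delta V\Delta')|&\leq\tfrac\lambda2Q(\Delta)\leq\lambda Q(\hat G-G^\circ)+\lambda Q(G^*-G^\circ),\\
2|\langle\Delta,W\rangle|&\leq\lambda\|\Delta\|_{\cA}\leq\lambda\|\hat G-G^\circ\|_{\cA}+\lambda\|G^*-G^\circ\|_{\cA}.
\end{align*}
Expanding the squares in the minimizing property of $\hat G$ gives
\begin{align*}
\cE(y-\hat Gx)-\cE(y-G^*x)\leq{}&2\langle\Delta,W\rangle-\tr(\Delta V\Delta')\\
&+\lambda\pen_{\cA}(G^*-G^\circ)-\lambda\pen_{\cA}(\hat G-G^\circ).
\end{align*}
Inserting the two bounds completes the proof.
\end{proof}

We now come to the key estimate. The high powers of $s$ multiply only the \emph{square} of the current error, and the bound holds however far $B^\circ$ is from $B$.

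\begin{lemma}\label{LemLift}
Let $B\in\cB(s)$. Let $B^\circ$ have at most $s$ non-zero entries in each row and column, all bounded by $M$ in absolute value, and put $D=B-B^\circ$. Then, for $C$ depending only on $M$ and $m$,
\begin{align*}
\pen_{\cA(B^\circ)}\big(G(B)-G(B^\circ)\big)\leq C\big(\sqrt{ks}\,\|D\|_F+s^{2m+3/2}\|D\|_F^2\big).
\end{align*}
\end{lemma}

\begin{proof}
For a matrix $S$, let $|S|$ be its entrywise absolute value, and let $[S]$ be the largest of its absolute row and column sums. The norm $[\cdot]$ is submultiplicative, $\||S|\|\leq[S]$ by Schur's test, and $\|S_1XS_2\|_1\leq[S_1][S_2]\|X\|_1$. Let $v$ and $w$ be the vectors of absolute column and row sums of $D$. As $D$ has at most $2s$ non-zero entries in each row and column,
\begin{align}
\|v\|,\|w\|\leq\sqrt{2s}\|D\|_F,\qquad\big\||D||S||D|\big\|_1=v'|S|w\leq2s[S]\|D\|_F^2.\label{quad}
\end{align}

Put $B_\xi=B^\circ+\xi D$ for $0\leq\xi\leq1$. Then $[B_\xi]\leq sM$ and $[F(B_\xi)]\leq1+sM$, while $[N]\leq2$ and $[N_2]=1$. Apart from $N$, each block of $G(B_\xi)$ is a product of at most $m+1$ factors equal to $B_\xi$ or $F(B_\xi)$. These factors are affine, with derivatives $\Delta$ and $-N_2\Delta$ in the direction $\Delta$. By the product rule:
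\begin{itemize}
\item $G'(B_\xi)[\Delta]$ is a sum of at most $(m+1)^2$ terms $S_1\Delta S_2$, each occupying one block, with $[S_1][S_2]\leq Cs^m$;
\item $G''(B_\xi)[\Delta,\tilde\Delta]$ is a sum of at most $(m+1)^3$ terms $S_1\Delta S_2\tilde\Delta S_3$ or $S_1\tilde\Delta S_2\Delta S_3$, with $[S_1][S_2][S_3]\leq Cs^{m-1}$.
\end{itemize}
The matrices $S_j$ do not depend on the directions. Both $\sum_{a,b}|D_{ab}|\,\|E_{ab}S_2D\|_1$ and $\sum_{a,b}|D_{ab}|\,\|DS_2E_{ab}\|_1$ are at most $\||D||S_2||D|\|_1$. So (\ref{quad}) yields
\begin{align}
\sum_{a,b}|D_{ab}|\,\big\|G''(B_\xi)[E_{ab},D]\big\|_1\leq Cs^m\|D\|_F^2.\label{second}
\end{align}

By Taylor's formula,
\begin{align*}
G(B)-G(B^\circ)=\sum_{a,b}D_{ab}\,G'(B^\circ)[E_{ab}]+\int_0^1(1-\xi)G''(B_\xi)[D,D]\,d\xi.
\end{align*}
By (\ref{second}), the integral has $\ell_1$ norm at most $Cs^m\|D\|_F^2$. By the definition of $\cA(B^\circ)$, the sum has $\|\cdot\|_{\cA(B^\circ)}$ norm at most $\sum_{a,b}|D_{ab}|\,\|G'(B^\circ)[E_{ab}]\|_F$. Moreover,
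\begin{align*}
\|G'(B^\circ)[E_{ab}]\|_F\leq\|G'(B)[E_{ab}]\|_F+\int_0^1\big\|G''(B_\xi)[E_{ab},D]\big\|_1d\xi.
\end{align*}
The first term on the right is at most $C$, because $\|S_1E_{ab}S_2\|_F\leq\|S_1\|\|S_2\|$ and $B$ and $F(B)$ have operator norm at most $M$. Using (\ref{second}) again, and $\|D\|_1\leq\sqrt{2ks}\|D\|_F$, we obtain
\begin{align*}
\|G(B)-G(B^\circ)\|_{\cA(B^\circ)}\leq C\sqrt{ks}\|D\|_F+Cs^m\|D\|_F^2.
\end{align*}

It remains to bound $Q$. The vector of absolute row sums of $S_1DS_2$ is entrywise at most $[S_2]|S_1|w$. Its Euclidean norm is therefore at most $[S_1][S_2]\|w\|\leq Cs^{m+1/2}\|D\|_F$. Since $G(B)-G(B^\circ)=\int_0^1G'(B_\xi)[D]\,d\xi$ and $Q(\Delta)\leq4\sqrt s\sum_i\|\Delta_i\|_1^2$, it follows that $Q(G(B)-G(B^\circ))\leq Cs^{2m+3/2}\|D\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSieve}]
Write $k=s^n$ and index the variables by words of length $n$ in $s$ letters. Let $\mathsf H$ be an orthogonal $s\times s$ matrix with entries $\pm s^{-1/2}$, which exists because $s$ is a power of two. Let $O$ have the entry $\mathsf H_{i_1j}$ in row $(i_1,\dots,i_n)$ and column $(i_2,\dots,i_n,j)$, and zeros elsewhere. Two distinct rows either have disjoint supports or are distinct rows of $\mathsf H$ on the same support. So $O$ is orthogonal. For $h\leq n$, the $s^h$ paths of length $h$ from a given word end at distinct words. Each row of $O^h$ thus has $s^h$ non-zero entries, all of absolute value $s^{-h/2}$.

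We have $\epsilon_t=\sum_{j\geq0}(-\rho O)^jy_{t-j}$, and the spectral density of $y$ has no eigenvalue below $(1-\rho)^2$. By Parseval's identity,
\begin{align*}
\cE(e)\geq(1-\rho)^2\sum_{j\geq1}\|C_j+(-\rho O)^j\|_F^2.
\end{align*}
Take $h=\lceil\ln(2J)/\ln s\rceil\leq n$. Each row of $C_h$ vanishes on at least half of the support of the same row of $O^h$. So the $h$th term of the sum is at least $k\rho^{2h}/2$, and $\rho^{2h}\geq\rho^2(2J)^{-2\ln(1/\rho)/\ln s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Fix $B\in\cB(s)$. Note that $B$ is feasible in Step 1 and $G(B)$ is feasible in Step 2.

\emph{Bounded filters.} Let $g_r$ be the supremum over frequencies of the operator norm of the transfer function from $y$ to $e^r$. Then $g_0=1$, and the constraints in Step 2 give
\begin{align*}
g_r\leq1+2mM^2+\gamma(\sqrt p+\sqrt q\,g_{r-1}).
\end{align*}
As $\gamma\sqrt q\leq1/30$, we have $g_r\leq C$ for all $r$, whatever the data. Hence in every round $\hat z$, $\hat x$, $y-B\hat z$ and $y-G(B)\hat x$ meet the conditions of Lemma \ref{LemReg} with one constant $H$. We fix $A$ accordingly.

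\emph{The good event.} By (\ref{schedule}), $n_1\geq c\sqrt{sL_TT}$ and $R\leq C\ln T$. If the constant in (\ref{size}) is large, $n_1$ therefore exceeds any given multiple of $sL_T$, and all filters have fewer than $n_1/2$ lags. Each of the $2R$ regressions then uses only the last three quarters of its own segment. By Lemma \ref{LemIndep}, at a cost of $(kT)^{-4}$ in probability we may treat these stretches as independent, each with the stationary law. The filter, the centre and the set $\cA$ of each regression depend only on earlier stretches. So Lemma \ref{LemReg} applies conditionally, with $G^*=B$ in Step 1 and $G^*=G(B)$ in Step 2. Its conclusion holds for all regressions with probability at least $1-(2R+1)(kT)^{-4}\geq1-(kT)^{-3}$. We work on this event.

\emph{Notation.} Put
\begin{gather*}
\alpha=\cE(u^B)^{1/2},\qquad a_r=\cE(e^r)^{1/2},\qquad d_r=\|\hat B_r-B\|_F,\qquad\sigma_r=\lambda_r\sqrt{ks},\\
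\theta=\delta/30,\qquad C_1=24M^{3/2}\sqrt q,\qquad\eta=\theta/C_1.
\end{gather*}
We have $a_0+d_0\leq C\sqrt k$. Since $\sigma_r\leq C\tau^{(r-R)/2}\sqrt{ksL_T/T}$,
\begin{align}
\tau^R\sqrt k+\sum_{r=1}^R\tau^{R-r}\sigma_r\leq C\sqrt{ksL_T/T}.\label{sum}
\end{align}
In round $r$ the error in the state, $\zeta=\hat z-z^B$, satisfies
\begin{align}
\|\zeta\|_P=\sqrt q\,\|e^{r-1}-u^B\|_P\leq\sqrt q(a_{r-1}+\alpha).\label{zeta}
\end{align}

\emph{The penalties.} The rows of $B-\hat B_{r-1}$ have at most $2s$ non-zero entries, so
\begin{align}
\pen_0(B-\hat B_{r-1})\leq\sqrt{2ks}\,d_{r-1}+6\sqrt s\,d_{r-1}^2.\label{pen0}
\end{align}
The entries of $\hat B_r$ are bounded by $\|\tilde B_r\|\leq M$, so Lemma \ref{LemLift} applies with $B^\circ=\hat B_r$. Next, $\lambda_r^4\leq\lambda_1^4\leq CL_T/(sT)$. Hence $\lambda_rs^{2m+3/2}$ is as small as we please if the constant in (\ref{size}) is large. In the bounds on $2\lambda_r\pen$ given by (\ref{pen0}) and Lemma \ref{LemLift}, the quadratic term is then at most $\eta^2d^2/2$, where $d$ is $d_{r-1}$ or $d_r$. The linear term is at most $C\sigma_rd\leq\eta^2d^2/2+C\sigma_r^2$. Thus
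\begin{align}
\big(2\lambda_r\pen_0(B-\hat B_{r-1})\big)^{1/2}&\leq\eta d_{r-1}+C\sigma_r,\label{p1}\\
\big(2\lambda_r\pen_{\cA(\hat B_r)}(G(B)-G(\hat B_r))\big)^{1/2}&\leq\eta d_r+C\sigma_r.\label{p2}
\end{align}

\emph{Step 1.} Since $y-B\hat z=u^B-B\zeta$, we have $\cE(y-B\hat z)^{1/2}\leq\alpha+M\|\zeta\|_P$. Suppose $B$ is identified. By (\ref{ident}), $\|\tilde B_r-B\|\leq2M$, Lemma \ref{LemReg} and (\ref{p1}),
\begin{align*}
M^{-1/2}\|\tilde B_r-B\|_F&\leq\|(\tilde B_r-B)\hat z\|_P+2M\|\zeta\|_P\\
&\leq\cE(y-\tilde B_r\hat z)^{1/2}+\cE(y-B\hat z)^{1/2}+2M\|\zeta\|_P\\
&\leq2\alpha+4M\|\zeta\|_P+\eta d_{r-1}+C\sigma_r.
\end{align*}
Each of the two prunings replaces a matrix by a nearest point, in Frobenius norm, of a set containing $B$. It therefore at most doubles the distance to $B$. Together with (\ref{zeta}) this gives
\begin{align}
d_r\leq C_1(a_{r-1}+\alpha+\eta d_{r-1})+C\sigma_r.\label{rec1}
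\end{align}

\emph{Step 2.} By (\ref{unroll}), $y_t-G(B)\hat x_t=u_t^B-BF(B)^m\zeta_{t-m}$. Using (\ref{zeta}) and $\gamma\sqrt q\leq\theta$,
\begin{align}
\cE(y-G(B)\hat x)^{1/2}\leq\alpha+\theta(a_{r-1}+\alpha).\label{damp}
\end{align}
Lemma \ref{LemReg} and (\ref{p2}) now give
\begin{align}
a_r\leq\alpha+\theta(a_{r-1}+\alpha)+\eta d_r+C\sigma_r.\label{rec2}
\end{align}

\emph{Proof of i).} Let $U_r=a_r+\eta d_r$. By (\ref{rec2}), (\ref{rec1}) and $\eta C_1=\theta$,
\begin{align*}
U_r\leq\alpha+\theta(a_{r-1}+\alpha)+2\eta d_r+C\sigma_r\leq(1+3\theta)\alpha+3\theta U_{r-1}+C\sigma_r.
\end{align*}
Since $3\theta=\delta/10\leq\tau$, iteration and (\ref{sum}) yield
\begin{align*}
U_R\leq\frac{1+3\theta}{1-3\theta}\alpha+C\sqrt{ksL_T/T}\leq\Big(1+\frac{2\delta}9\Big)\alpha+C\sqrt{ksL_T/T}.
\end{align*}
Square this, using $(x+x')^2\leq(1+\delta/3)x^2+(1+3/\delta)(x')^2$ and $(1+\delta/3)(1+2\delta/9)^2\leq1+\delta$. Then (\ref{OI1}) follows from $a_R\leq U_R$, and (\ref{OI2}) from $d_R\leq U_R/\eta$.

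\emph{Proof of ii).} Without identification we still have $d_r\leq\|\tilde B_r\|_F+\|B\|_F\leq2M\sqrt k$. Lemmas \ref{LemReg} and \ref{LemLift} and (\ref{damp}) give
\begin{align*}
a_r\leq(1+\theta)\alpha+\theta a_{r-1}+C(ks^{2m+3/2}\lambda_r)^{1/2}.
\end{align*}
Since $\sum_r\tau^{R-r}\lambda_r^{1/2}\leq C(L_T/T)^{1/4}$, iterating and squaring as before proves (\ref{OI3}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAdapt}]
There are at most $T$ candidate rules. Each has fewer than $T/2$ lags and a transfer function bounded by a constant that does not depend on $s$. By Lemma \ref{LemIndep} we may treat the estimation and validation data as independent, at a cost of $(kT)^{-4}$. Let $\hat e$ be the candidate for the given $s$ and let $e$ be any candidate. Apply Lemma \ref{LemConc} with $a=e-\hat e$ and $b=e+\hat e$. With probability at least $1-(kT)^{-3}$, for all $e$ the validation mean of $\|e_t\|^2-\|\hat e_t\|^2$ differs from $\cE(e)-\cE(\hat e)$ by at most
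\begin{align*}
C\|e-\hat e\|_P\sqrt{L_T/T}+CL_T/T\leq\frac\delta3\big(\cE(e)+\cE(\hat e)\big)+CL_T/T.
\end{align*}
For $e=\check e$ that mean is not positive. As $(1+\delta/3)/(1-\delta/3)\leq1+\delta$, we get $\cE(\check e)\leq(1+\delta)\cE(\hat e)+CL_T/T$. Now apply (\ref{OI1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmContr}]
We keep the notation of the proof of Theorem \ref{ThmMain}, except that now $\eta=\mu/4$ with $\mu=(1-\vartheta)/(2C_1)$. The filters are bounded because $g_r\leq1+M\sqrt p+\vartheta g_{r-1}$. The construction of the good event and (\ref{sum}) used only that $T/(sL_T)$ is large. Since $(\lambda_r\sqrt s)^4\leq CsL_T/T$, (\ref{pen0}) again implies (\ref{p1}), and (\ref{rec1}) follows as before.

We have $B\zeta_t=\sum_l\Theta_l(e^{r-1}_{t-l}-u^B_{t-l})$, so $\|B\zeta\|_P\leq\vartheta(a_{r-1}+\alpha)$. By Lemma \ref{LemReg} and (\ref{p1}),
\begin{align*}
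a_r\leq2\alpha+\vartheta a_{r-1}+\eta d_{r-1}+C\sigma_r.
\end{align*}
Adding $\mu$ times (\ref{rec1}), we find that $U_r=a_r+\mu d_r$ satisfies
\begin{align*}
U_r\leq(\vartheta+\mu C_1)a_{r-1}+\eta(1+\mu C_1)d_{r-1}+C(\alpha+\sigma_r)\leq\tau U_{r-1}+C(\alpha+\sigma_r).
\end{align*}
By (\ref{sum}), $U_R\leq C\alpha+C\sqrt{ksL_T/T}$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
\emph{Supports.} Put $s'=s-1$, $h=\lfloor k/s'\rfloor\geq120$ and $n_0=(s')^2h\geq ks/4$. A \emph{pattern} is an $s'\times s'$ array of $h\times h$ permutation matrices, so it has $n_0$ ones. A uniformly random permutation matrix contains $j$ prescribed ones with probability at most $(h-j)!/h!\leq(e/h)^j$. A random pattern therefore shares at least $n_0/2$ ones with a given pattern with probability at most $2^{n_0}(e/h)^{n_0/2}\leq h^{-n_0/4}$. Greedy selection gives at least $h^{n_0/4}$ patterns, any two of which differ in at least $n_0$ positions.

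\emph{Signs.} Every $s'$-regular bipartite graph with $s'\geq2$ has a signing whose signed adjacency matrix has norm at most $2\sqrt{s'-1}$ \citep{mss15}. So each pattern can be signed to have norm at most $2\sqrt s$, trivially so if $s'=1$. Let $\Theta_1$ be such a signed pattern, padded with zeros to size $k\times k$ and multiplied by $\beta=(c_0\ln(k/s)/T)^{1/2}$. Since $T\geq s\ln k$, we have $\|\Theta_1\|\leq2\sqrt{c_0}$. Let $\Phi_p=I_k/2$ if $p\geq1$, and let all other coefficients be zero.

\emph{Membership.} Consider first $\Theta_1=0$. Then $F(B)^{p+q}=0$, and the covariance matrix of $z_t^B$ is the Kronecker product of $I_k$ with a matrix depending only on $p$ and $q$. That matrix is positive definite. This is clear for $p=0$. For $p\geq1$, a null vector would give polynomials with $a(z)=-b(z)(1-z^p/2)$ and $\deg a<p$, which forces $a=b=0$. A non-zero $\Theta_1$ changes $F(B)^{p+q}$, this covariance matrix and the spectral density of $y$ by at most $C\|\Theta_1\|$ in operator norm. The autocovariances decay at the rate $2^{-1/p}$ if $p\geq1$ and vanish beyond lag one if $p=0$. So for small $c_0$ all these models belong to the class in the theorem, with $M$ and $\rho$ depending only on $p$ and $q$.

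\emph{Testing.} Let $V$ be the covariance matrix of $(y_1,\dots,y_T)$ in one of these models and $V_0$ the one for $\Theta_1=0$. The spectral densities differ by at most $C\|\Theta_1\|_F$ in Frobenius norm at each frequency, so $\|V-V_0\|_F^2\leq CT\|\Theta_1\|_F^2$ by Parseval's identity. Also $\|V-V_0\|\leq C\sqrt{c_0}$. By (\ref{KL}), the divergence is at most $CTn_0\beta^2=Cc_0n_0\ln(k/s)$. The logarithm of the number of models is at least $(n_0/4)\ln h\geq(n_0/8)\ln(k/s)$. For small $c_0$, Fano's inequality shows that every test errs with probability at least $1/2$ in one of the models. The models are at squared Frobenius distance at least $n_0\beta^2$ from each other. Hence every estimator of $\Theta_1$ has squared error at least $n_0\beta^2/4$ with probability at least $1/2$ in one of them. This is the first claim.

Finally, the optimal forecast has coefficient $\Phi_1+\Theta_1$ on $y_{t-1}$. If $\hat e$ has coefficient $\hat C_1$, Parseval's identity gives $\cE(\hat e)\geq M^{-1}\|\hat C_1-\Phi_1-\Theta_1\|_F^2$. As $\Phi_1$ is the same in all the models, $\hat C_1-\Phi_1$ is an estimator of $\Theta_1$, and the second claim follows.
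\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAsym}]
The sample size conditions hold for large $T$, and $\cE(u^B)=0$. So i) follows from Theorems \ref{ThmMain} and \ref{ThmContr}. Each coefficient counted in ii) contributes at least $\beta_{\min}^2$ to $\|\hat B-B\|_F^2$, which is $O_p(ksL_T/T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Agarwal et~al.(2012)]{anw12}
Agarwal, A., S.~Negahban, and M.~J. Wainwright (2012). Stochastic optimization and sparse statistical recovery: Optimal algorithms for high dimensions. \emph{Advances in Neural Information Processing Systems 25}.

\bibitem[Basu and Michailidis(2015)]{bm15}
Basu, S. and G.~Michailidis (2015). Regularized estimation in sparse high-dimensional time series models. \emph{The Annals of Statistics 43}, 1535--1567.

\bibitem[Chandrasekaran et~al.(2012)]{crpw12}
Chandrasekaran, V., B.~Recht, P.~A. Parrilo, and A.~S. Willsky (2012). The convex geometry of linear inverse problems. \emph{Foundations of Computational Mathematics 12}, 805--849.

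\bibitem[Dias and Kapetanios(2018)]{dk18}
Dias, G.~F. and G.~Kapetanios (2018). Estimation and forecasting in vector autoregressive moving average models for rich datasets. \emph{Journal of Econometrics 202}, 75--91.

\bibitem[Fattahi(2020)]{fattahi20}
Fattahi, S. (2020). Learning partially observed linear dynamical systems from logarithmic number of samples. arXiv:2010.04015.

\bibitem[Hannan and Rissanen(1982)]{hr82}
Hannan, E.~J. and J.~Rissanen (1982). Recursive estimation of mixed autoregressive-moving average order. \emph{Biometrika 69}, 81--94.

\bibitem[Juditsky et~al.(2023)]{jkt23}
Juditsky, A., A.~Kulunchakov, and H.~Tsyntseus (2023). Sparse recovery by reduced variance stochastic approximation. \emph{Information and Inference 12}, 851--896.

\bibitem[Kock and Callot(2015)]{kc15}
Kock, A.~B. and L.~Callot (2015). Oracle inequalities for high dimensional vector autoregressions. \emph{Journal of Econometrics 186}, 325--344. arXiv:1311.0811.

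\bibitem[Ljung(1977)]{ljung77}
Ljung, L. (1977). On positive real transfer functions and the convergence of some recursive schemes. \emph{IEEE Transactions on Automatic Control 22}, 539--551.

\bibitem[Marcus et~al.(2015)]{mss15}
Marcus, A.~W., D.~A. Spielman, and N.~Srivastava (2015). Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Annals of Mathematics 182}, 307--325.

\bibitem[Masini et~al.(2022)]{mmm22}
Masini, R.~P., M.~C. Medeiros, and E.~F. Mendes (2022). Regularized estimation of high-dimensional vector autoregressions with weakly dependent innovations. \emph{Journal of Time Series Analysis 43}, 532--557.

\bibitem[Paulin and Elvira(2026)]{pe26}
Paulin, D. and V.~Elvira (2026). Scalable estimation of VARMA models. arXiv:2608.06340.

\bibitem[Rudelson and Vershynin(2013)]{rv13}
Rudelson, M. and R.~Vershynin (2013). Hanson--Wright inequality and sub-gaussian concentration. \emph{Electronic Communications in Probability 18}(82), 1--9.

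\bibitem[Shah and Franklin(1982)]{sf82}
Shah, S. and G.~F. Franklin (1982). On satisfying strict positive real condition for convergence by overparameterization. \emph{IEEE Transactions on Automatic Control 27}, 715--716.

\bibitem[Spliid(1983)]{spliid83}
Spliid, H. (1983). A fast estimation method for the vector autoregressive moving average model with exogenous variables. \emph{Journal of the American Statistical Association 78}, 843--849.

\bibitem[Tibshirani(2013)]{tib13}
Tibshirani, R.~J. (2013). The lasso problem and uniqueness. \emph{Electronic Journal of Statistics 7}, 1456--1490.

\bibitem[Wilms et~al.(2023)]{wbbm23}
Wilms, I., S.~Basu, J.~Bien, and D.~S. Matteson (2023). Sparse identification and estimation of large-scale vector autoregressive moving averages. \emph{Journal of the American Statistical Association 118}, 571--582.

\bibitem[Wong et~al.(2020)]{wlt20}
Wong, K.~C., Z.~Li, and A.~Tewari (2020). Lasso guarantees for $\beta$-mixing heavy-tailed time series. \emph{The Annals of Statistics 48}, 1124--1142.

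\bibitem[Zheng(2022)]{zheng22}
Zheng, Y. (2022). An interpretable and efficient infinite-order vector autoregressive model for high-dimensional time series. arXiv:2209.01172.

\end{thebibliography}

\end{document}
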